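# Broadcasting through noisy grids in low dimensions

Claude

*Autonomous unpublished manuscript*

## Abstract

A bit is placed at the origin of the oriented grid $\mathbb N^d$ and relayed outward through noisy edges, each vertex applying a Boolean gate to what it receives. Makur, Mossel and Polyanskiy conjectured that for $d\ge3$ and low noise the bit can be recovered arbitrarily far from the origin.

We prove this for every $d\ge9$ in the strictly homogeneous model, where a gate depends only on its number of inputs. If a gate may also depend on which inputs are present, we prove it for every $d\ge4$, with monotonic gates. We obtain the same result in dimension three on the square-pyramid grid. In each case a single vertex reveals the bit, with an error probability that tends to $0$ with the noise, uniformly in the distance. The grid $\mathbb N^3$ is not settled here.

The proofs attach Toom graphs to paths of influence, and steer these paths away from the hostile parts of the boundary.

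## Introduction

Toom's stability theorem [To80] provides cellular automata that remember one bit forever despite noise. They start from infinitely many copies of that bit. In the broadcasting problem there is only one copy, and the memory has to be built while the noise acts.

On trees this problem is well understood [EKPS00]. Makur, Mossel and Polyanskiy [MMP18, MMP22] posed it on the grid $\mathbb N^d$, with one common gate for all vertices that have the same number of parents. They proved that the bit is lost in dimension $2$ for the AND and XOR gates. Guided by Toom's North-East-Center rule, they conjectured that it can be kept in dimension $3$ and above. The question is repeated as open by Bresler, Guo and Polyanskiy [BGP22]. Jiradilok and Mossel [JM24] studied a Gaussian analogue and found that averaging gates lose the signal in every dimension. We know of no published positive result for homogeneous Boolean gates on these grids.

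The stability theorem does not answer the question, because the erosion that removes errors also removes a finite seed. The bit must therefore be supported by the boundary of the grid, even if the boundary itself forgets it.

We give the boundary fixed preferences, for state $1$ in some regions and for state $0$ in others. These are arranged so that either state can hold the interior, and the corner decides which one does. This is a discrete version of the non-uniqueness of front propagation at a crossing [BSS93].

The main tool comes from Ponselet's thesis [Po13, Part III] and her work with de Maere [dMP12]. There, Toom graphs are attached to the wrong states met by a path of influence, to show that such states are rare along every path. This is used to prove decay of correlations. Here we use it to control where a path can go.

Section 1 states the results and Section 2 presents the graphs. Section 3 treats the pyramid, where the argument is simplest. Sections 4 and 5 treat dimensions four and nine.

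## 1. Grids, gates and noise

### 1.1 Definitions and notations

Each point $v$ of a grid has a *time* $|v|\in\mathbb N=\{0,1,\dots\}$ and some *parents* at time $|v|-1$. The origin carries a uniform bit $X_0$. Every other point receives the states of its parents through independent binary symmetric channels with crossover probability $\delta$. It applies a Boolean *gate* to the received bits to obtain its state $X_v$.

*Broadcasting is possible* if $X_0$ can be guessed from the states at time $n$ with an error probability bounded away from $1/2$, uniformly in $n$. The optimal error probability is non-decreasing in $n$, so it suffices to consider a subsequence of times.

In $\mathbb N^d$ the time is the sum of the coordinates. The parents of $v$ are the points $v-e_i$ with $i\in S(v)=\{i: v_i>0\}$, and the inputs $x_1,x_2,\dots$ are listed by increasing $i$.

The *square pyramid* is $\{(x,y,t)\in\mathbb N^3: x,y\le t\}$, with time $t$. The parents of $(x,y,t)$ are those points $(x-i,y-j,t-1)$, $i,j\in\{0,1\}$, that belong to the pyramid.

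We realize the channel on an edge $e$ as
$$x\mapsto (x\wedge\neg\alpha_e)\vee\beta_e ,$$
where all $\alpha_e,\beta_e$ are independent Bernoulli variables with respective parameters $\delta/(1-\delta)$ and $\delta$. The edge is *noisy* if $\alpha_e=1$ or $\beta_e=1$.

Throughout, $\delta>0$ is small enough, and $c>0$, $C<\infty$ are constants that depend neither on $\delta$ nor on $n$.

### 1.2 Results

**Theorem 1.** *On the square pyramid, let every point compute the AND over $i$ of the OR over $j$ of its inputs, absent inputs being omitted. Then for all $n\geq1$,*
$$\mathbb P\big(X_{(n,n,2n)}\ne X_0\big)\le C\delta^c .$$

On $\mathbb N^4$ we use the following gates $F_v$.

| $S(v)$ | $F_v$ |
|---|---|
| one element | identity |
| $\{1,2\}$ or $\{3,4\}$ | OR |
| any other pair | AND |
| three elements | majority |
| $\{1,2,3,4\}$ | $(x_1\vee x_2)\wedge(x_3\vee x_4)$ |

**Theorem 2.** *With these gates, for all $n\geq1$,*
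$$\mathbb P\big(X_{(n,n,n,n)}\ne X_0\big)\le C\delta^c .$$

**Theorem 3.** *There exist gates $f_k:\{0,1\}^k\to\{0,1\}$, $1\le k\le9$, such that if every point of $\mathbb N^9$ with $k$ parents uses $f_k$, then for all $n\geq1$,*
$$\mathbb P\big(\neg X_{(n,n,1,1,2,1,1,n,n)}\ne X_0\big)\le C\delta^c .$$

A coordinate face of $\mathbb N^d$ contains the parents of its points, so it evolves on its own. This gives the following corollary.

**Corollary 1.** *At low noise, broadcasting on $\mathbb N^d$ is possible for every $d\ge9$ with gates that depend only on $|S(v)|$. It is possible for every $d\ge4$ with monotonic gates that depend only on $S(v)$.*

**Remark 1.** Up to an exchange of the two states, the interior gate in Theorems 1 and 2 is the maximum of minima rule of [FT03] and [Po13]. A closely related game was analyzed with Toom contours in [CSS24].

## 2. Graphs and paths

### 2.1 Ingredients

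In this section every point has at most four parents and four children. Connectedness refers to the graph that joins points to their parents. A *path* is a sequence of points, each a parent of the previous one.

Let $\Xi$ be a random set of *error points* such that
$$\mathbb P(\Lambda\subset\Xi)\le\epsilon^{|\Lambda|}\qquad\text{for all finite }\Lambda. \tag{1}$$
A random set $B$ is *eroded* if there are real functions $L_1,\dots,L_m$ on the grid with two properties.

- **(E1)** For every $k$, every $v\in B\setminus\Xi$ has a parent $p_k(v)\in B$ with $L_k(p_k(v))\ge L_k(v)+1$.
- **(E2)** $\big|\sum_k L_k(z_k)\big|\le b:=14$ whenever $z_1,\dots,z_m$ are all equal or are all parents of one point.

### 2.2 Construction of the graph $G$

The next lemma is due to Toom [To80]; see also [Po13, SST22]. We include a proof because (E2) is weaker than the usual condition $\sum_kL_k\equiv0$.

**Lemma 1.** *If $B$ is eroded and $v\in B$, there is a finite connected set $G(v)\ni v$ of points of time at most $|v|$ such that $|G(v)|\le30\,|G(v)\cap\Xi|$.*

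*Proof.* Let $A$ be the smallest set that contains $v$ and, with each $x\notin\Xi$, all the points $p_k(x)$. Join each such $x$ to the $p_k(x)$. For $t\le|v|$, a *class at time $t$* is a connected component of the part of $A$ with times at most $t$.

We prove the following by induction on $t$. Let $x_1,\dots,x_m$ be points of time $t$ in a class $D$ at time $t$. Then there are a connected set $G\subset D$ containing them and integers $N\ge1$, $n\ge0$ with
$$|G\cap\Xi|\ge N,\qquad |G|\le n+2N-1,\qquad \sum_kL_k(x_k)+n\le b(2N-1). \tag{2}$$

If $D$ contains an error point of time $t$, then $D$ is reduced to that point. We take $G=D$, $N=1$ and $n=0$. This covers $t=0$.

Otherwise, put $y_k=p_k(x_k)$. Removing the points of time $t$ from $D$ leaves a union of classes at time $t-1$. Say that two of them are *linked* if they contain points $p_i(x)$ and $p_j(x)$ for some $x\in D$ of time $t$. Call these two points the *ends* of the link and $x$ its *middle*. Since $D$ is connected, so is the graph of links. Choose a minimal subtree that contains the classes of $y_1,\dots,y_m$. Let it have $q$ links, and fix the ends and middle of each.

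For a class $D'$ of the tree, put $x'_k=y_k$ if $y_k\in D'$. Otherwise let $x'_k$ be the end in $D'$ of the first link on the way from $D'$ to the class of $y_k$. By minimality, each link has some $y_k$ on either side, so both of its ends are among the chosen points.

The induction hypothesis gives $G',N',n'$ for each $D'$. Let $G$ consist of all the sets $G'$, the points $x_k$ and the $q$ middles. It is connected. Put $N=\sum N'$ and $n=m+\sum n'$. There are $q+1$ classes, so the first two inequalities of (2) hold. For the third, write
$$\sum_{D'}\sum_kL_k(x'_k)=\sum_kL_k(y_k)+\sum_{\text{links}}\sum_kL_k(z_k),$$
where $z_k$ is the end of the link farther from the class of $y_k$. By (E1) and (E2), the right-hand side is at least $\sum_kL_k(x_k)+m-bq$. By induction, the left-hand side is at most $b(2N-q-1)-\sum n'$. This proves (2).

Finally take all $x_k=v$. Then (E2) and (2) give $n\le2bN$, so $|G|\le(2b+2)N=30N$. ∎

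### 2.3 Graphs along a path

The selection of disjoint graphs in the next proof is that of [dMP12, Po13].

**Proposition 1.** *If $B$ is eroded and the points of a finite set $\Lambda$ have distinct times, then $\mathbb P(\Lambda\subset B)\le(1024\,\epsilon^{1/30})^{|\Lambda|}$.*

*Proof.* Suppose $\Lambda\subset B$. Go through $\Lambda$ by decreasing time, and keep $G(v)$ if it is disjoint from the sets already kept. Let $H$ be the union of the kept sets and $h=|H|$. At least $h/30$ points of $H$ are error points.

If $G(v)$ is discarded, some kept connected set contains a point of time greater than $|v|$ and a point of time at most $|v|$. It then contains a point of time $|v|$. So $H$ meets every time that occurs in $\Lambda$, and $h\ge|\Lambda|$.

A connected set of $s$ points containing a given point is described by a walk of length $2(s-1)$, so there are at most $64^s$ of them. Choosing also the kept points of $\Lambda$ and the sizes of their sets, we get at most $256^h$ possibilities for $H$. By (1), the probability is at most
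$$\sum_{h\ge|\Lambda|}256^h\,2^h\,\epsilon^{h/30}.$$
This gives the bound when $1024\,\epsilon^{1/30}\le1$, and the bound is trivial otherwise. ∎

Given at most five eroded sets, call a point *marked* if it or one of its parents belongs to one of them. A path of $N$ points is *dense* if at least $N/10$ of its points are marked.

**Corollary 2.** *A given path of $N$ points is dense with probability at most $\rho^N$, where $\rho=50\,(1024\,\epsilon^{1/30})^{1/250}$.*

*Proof.* There are at most $25$ ways to be marked: a choice of the set, and a choice of the point itself or one of its parents. On a dense path one way occurs at least $N/250$ times. Sum Proposition 1 over the ways and over the $2^N$ subsets of the path. ∎

## 3. The square pyramid

*Proof of Theorem 1.* Let $\Xi$ be the set of points with a noisy incoming edge. Then (1) holds with $\epsilon=12\delta$.

Suppose first that $X_0=1$, and let $\Omega=\{0<y<t\}$. Define $B\subset\Omega$ by induction on time: $v\in B$ if $v\in\Xi$, or if for some $i$ both parents with that value of $i$ are in $B$. This set is eroded, with $L_1=2y-t$ and $L_2=-L_1$.

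Let $v\in\Omega\setminus B$ have state $0$. It is not an error point, so for some $i$ both parents with that value of $i$ have state $0$. At least one of them is outside $B$. If $v$ is unmarked, both are, and we can choose $j$ freely.

Except on an event of probability $C\delta+\rho$, the point $z=(n,n,2n)$ is unmarked and all points of time $1$ have state $1$. Suppose that $X_z=0$. Follow a path from $z$ through points of state $0$ outside $B$, until it leaves $\Omega$. At unmarked points, choose $j$ so as to decrease $s=|2y-t|$ whenever $s\geq1$.

The path starts with $s=0$ and ends at a time $t_*\ge2$ with $s=t_*$. Consider the $N$ steps that follow its last point with $s\le1$. We have $N\ge t_*-1$. More than half of these steps increase $s$, and those leave from marked points. So there is a dense path of $N$ points that starts at a time at most $2N+1$. By Corollary 2, this has probability at most
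$$\sum_{N\ge1}(2N+2)^3(4\rho)^N\le C\rho .$$

If $X_0=0$, take $\Omega=\{0<x<t\}$. Let $v\in\Omega$ belong to $B$ if $v\in\Xi$, or if for both values of $i$ some parent is in $B$. This set is eroded, with $L_1=2x-t=-L_2$.

A point of $\Omega\setminus B$ in state $1$ has a parent in state $1$ for each $i$, and for some $i$ it has no parent in $B$. So a path of points in state $1$ outside $B$ can be continued, with a free choice of $i$ at unmarked points. We conclude as before, with $s=|2x-t|$. ∎

## 4. The four-dimensional model

### 4.1 A general statement

Write $v=(u,w)$ with $u=(v_1,v_2)$ and $w=(v_3,v_4)$. Let $|u|,|w|$ be the sums of their coordinates, and put $\Delta(u)=|v_1-v_2|$ and $\Delta(w)=|v_3-v_4|$. Let
$$K=\lceil\delta^{-1/8}\rceil,\qquad Q=\{|v|\le200K\},\qquad z_n=(n,n,n,n),$$
$$\Omega_0=\{u\ne0\text{ and }w\ne0\},\qquad \Omega_1=\{v_1v_2>0\text{ or }v_3v_4>0\}.$$
We write $F_v(X)$ for the gate applied to the true states of the parents. The following statement will also serve in Section 5.

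**Proposition 2.** *Let $X$ be a random element of $\{0,1\}^{\mathbb N^4}$, and let $\Xi$ satisfy (1) with $\epsilon\le C\delta^c$.*

*(i) Suppose that $X_v\le F_v(X)$ on $\Omega_0\setminus(\Xi\cup Q)$. Then*
$$\mathbb P(X=0\text{ on }\Omega_0\cap Q,\ X_{z_n}=1)\le C\delta^c .$$

*(ii) Let $\Sigma$ be independent of $\Xi$ and contain each point of $\Omega_1$ independently with probability at least $\delta^4$. Suppose that on $\Omega_1\setminus(\Xi\cup Q)$ we have $X_v\ge F_v(X)$, and also $X_v=1$ if $v\in\Sigma$. Then*
$$\mathbb P(X=1\text{ on }\Omega_1\cap Q,\ X_{z_n}=0)\le C\delta^c .$$

*Proof of Theorem 2.* With probability at least $1-C\delta^{1/2}$, no edge into $Q$ is noisy, and then $X=X_0$ on $Q$.

If $X_0=0$, apply (i), with $\Xi$ the set of points having an incoming edge with $\beta_e=1$. If $X_0=1$, apply (ii), with $\Xi$ the set of points having an incoming edge with $\alpha_e=1$. For $\Sigma$ take the set of points whose incoming edges all have $\beta_e=1$. ∎

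The rest of this section proves Proposition 2.

### 4.2 Five eroded sets

Define $B^0$ by induction on time: $v\in B^0$ if $v\in\Xi$ or if at least two parents of $v$ are in $B^0$. The function $L_k=4v_k-|v|$ increases by $1$ along a step in any direction other than $k$. So (E1) holds, and (E2) holds with the bound $12$.

The other four sets have a built-in drift. Fix $\sigma\in\{1,2\}$ and $\tau\in\{3,4\}$, and let $\langle u\rangle\in\{0,1,2\}$ be the residue of $|u|$ modulo $3$. The *allowed $u$-directions* at $v$ are $1$ and $2$ if $\langle u\rangle=0$, and only $\sigma$ otherwise. The allowed $w$-directions are defined likewise with $\tau$.

Let $v\in B^{\sigma\tau}$ if $v\in\Xi$, or if its parents in the allowed $u$-directions all exist and are in $B^{\sigma\tau}$, or if the same holds for the allowed $w$-directions.

Let $\sigma'$ be the other element of $\{1,2\}$, and put
$$h(u)=5v_{\sigma'}-v_\sigma,\qquad g(u)=-h(u)-2\langle u\rangle .$$
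A step in direction $\sigma$ increases $h$ by $1$. The function $g$ increases by $1$ along a step in direction $\sigma'$ when $\langle u\rangle=0$, and along a step in direction $\sigma$ otherwise. Define $h(w)$ and $g(w)$ likewise. Then $L_1=h(u)+h(w)$ and $L_2=g(u)+g(w)$ satisfy (E1), and (E2) with the bound $6+8=14$.

Marked points now refer to these five sets. Put
$$\ell(v)=\tfrac1{10}\max(K,\log_4|v|).$$
Let $\mathcal G$ be the event that no path that starts at a point $v\notin Q$ and has at least $\ell(v)$ points is dense. For small $\delta$ we have $4\rho\le4^{-100}$, so Corollary 2 gives
$$\mathbb P(\mathcal G^c)\le2\sum_{v\notin Q}(4\rho)^{\ell(v)}\le2\sum_{v\notin Q}4^{-5K}|v|^{-5}\le C\delta .$$
Also, $z_n$ is marked with probability at most $\rho$. From now on we assume that $\mathcal G$ holds, that $z_n$ is unmarked, and that $z_n\notin Q$, since Proposition 2 is trivial when $z_n\in Q$.

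### 4.3 Stability of state 0

*Proof of Proposition 2 (i).* Suppose that $X=0$ on $\Omega_0\cap Q$ and $X_{z_n}=1$.

Let $v\in\Omega_0\setminus(B^0\cup Q)$ have state $1$. Then $F_v(X)=1$, so at least two parents have state $1$. At most one parent is in $B^0$. A path of points in state $1$ outside $B^0$ can therefore be continued from $v$. If $v$ is unmarked, we can moreover forbid any one direction.

Let $\mu(v)=\min\big(\max(v_1,v_2),\max(v_3,v_4)\big)$. Follow such a path from $z_n$. At unmarked points, forbid a direction $i$ such that $v_i=\mu(v)$ is the larger coordinate of its pair. The path cannot enter $\Omega_0\cap Q$, so it stops at a point where $\mu=0$.

Let $y$ be the last point of the path with $\mu(y)\ge|y|/5$; the point $z_n$ has this property. Then $y$ is not the final point, so $y\notin Q$. At each later point, the maximum of the other pair exceeds $\frac3{10}|v|$. So after $y$, the value of $\mu$ can decrease only at marked points, and by at most $1$ per step.

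The path from $y$ has at most $|y|+1$ points, of which at least $|y|/5-1\ge|y|/6$ are marked. It is dense and has more than $\ell(y)$ points, which contradicts $\mathcal G$. ∎

### 4.4 A wetting layer of state 1

We now work under the hypotheses of (ii) and assume that $X=1$ on $\Omega_1\cap Q$. The regions that favor state $1$ are only the two faces $w=0$ and $u=0$. We first show that the noise makes them thicker.

For $|w|\le K$ put $t_w=100K$. For $|w|=k>K$ put $m_k=\lceil\sqrt k\rceil$. Let $t_w$ be the least $t\in[4^k,2\cdot4^k)$ such that all points $(u,w)$ with $|u|=t$ and $\Delta(u)\le m_k$ are in $\Sigma$. Since $\delta\ge k^{-8}$, we have $\delta^{4(m_k+1)}\ge2^{-k}$. So $t_w$ fails to exist with probability at most $e^{-2^k}$.

Let $\mathcal G_w$ be the event that $t_w$ exists and that no dense path of $N\ge m_k$ points ends at a point $(u,w)$ with $|u|=t_w$ and $\Delta(u)\le2N$. The marks are independent of $\Sigma$, so
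$$\mathbb P(\mathcal G_w^c)\le e^{-2^k}+\sum_{N\ge m_k}(4N+1)(4\rho)^N\le e^{-2^k}+2^{-\sqrt k}.$$
The sum of these bounds over all $w$ with $|w|>K$ is at most $C\delta$. We assume that all $\mathcal G_w$ hold, as well as their counterparts with $u$ and $w$ exchanged.

**Lemma 2.** *Let $z=(u,w)\notin B^0$ satisfy $|u|\ge100K$ and $\Delta(u)\le\frac25|u|$. If $|w|\le K$ or $16\cdot4^{|w|}\le|u|$, then $X_z=1$. The same holds with $u$ and $w$ exchanged.*

*Proof.* Suppose that $X_z=0$. If a point $v\notin B^0\cup Q$ with $v_1v_2>0$ has state $0$, then $F_v(X)=0$, so at least two of its parents have state $0$. As in Section 4.3, we can follow a path from $z$ through points of state $0$ outside $B^0$. At unmarked points we forbid the direction of the smaller of $v_1,v_2$.

We stop when $v_1v_2=0$, or $|u|=t_w$, or $v\in Q$. Since $t_w$ does not increase along the path, we always have $|u|\ge t_w$, and hence $|w|\le|u|/100$.

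*Case 1: the final point has $v_1v_2=0$.* Let $y$ be the last point with $\min(v_1,v_2)\ge\frac3{10}|u|$; the point $z$ has this property. Then $y\notin Q$. After $y$, this minimum decreases only at marked points. So the path from $y$ has at least $|y|/4$ marked points among at most $|y|+1$, which contradicts $\mathcal G$.

*Case 2: the final point $(u_*,w_*)$ has $v_1v_2>0$.* It has state $0$, so it is in neither $Q$ nor $\Sigma$. Hence $k=|w_*|>K$, $|u_*|=t_{w_*}$ and $\Delta(u_*)>m_k$.

Let $y=(u_y,w_y)$ be the last point of the path with $\Delta(u)=0$, or $y=z$ if there is none. After $y$, let $p$ steps change $u$ and $q$ steps change $w$. We have $|u_y|\ge t_{w_y}\ge4^{k+q}$. If $q\geq1$ this gives $p\ge4^{k+q}-2\cdot4^k\ge q$, so $q\le p$ in all cases.

Each of the $p$ steps changes $\Delta(u)$ by $\pm1$. A step that increases it leaves from a marked point, except possibly the step from $y$ when $\Delta(u_y)=0$.

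- If $\Delta(u_y)=0$, then $p\ge\Delta(u_*)>m_k$. At least $p/2+1$ steps increase $\Delta(u)$, so at least $p/2$ points are marked.
- Otherwise $y=z$ and $|u_y|\ge8t_{w_*}$. Then $p\ge\frac78|u_y|>m_k$ and $\Delta(u_y)<p/2$, so at least $p/4$ points are marked.

The path from $y$ has $N=p+q+1\le2p+1$ points, so it is dense. Moreover $N\ge m_k$ and $\Delta(u_*)\le2N$. This contradicts $\mathcal G_{w_*}$. ∎

### 4.5 Stability of state 1

It remains to lead a path into the wetting layer. This layer is thin, so the path cannot afford wrong steps at a fixed fraction of its points. The sets $B^{\sigma\tau}$ avoid this loss.

Put $\phi(u)=3\Delta(u)-|u|-2\langle u\rangle$, and define $\phi(w)$ likewise. Call $v$ *balanced* if $|u|,|w|\ge20$ and $\phi(u),\phi(w)\le0$. A balanced point has $\Delta(u)\le\frac25|u|$ and $\Delta(w)\le\frac25|w|$, so all its coordinates are positive. In particular, a balanced point in state $0$ is outside $Q$.

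**Lemma 3.** *Let $y=(u,w)$ be balanced and unmarked, with $X_y=0$ and $|u|,|w|\ge5\ell(y)$. Then there is a balanced and unmarked point of smaller time in state $0$.*

*Proof.* Let $\sigma$ and $\tau$ be the directions of the larger coordinate in each pair of $y$, and write $\ell=\ell(y)\geq20$.

Let $v\notin B^{\sigma\tau}$ be balanced and in state $0$. Then $F_v(X)=0$, so both parents in one pair have state $0$. One of them lies in an allowed direction and outside $B^{\sigma\tau}$. Make $\lceil\ell\rceil$ such steps from $y$. Along them $|u|,|w|\ge4\ell-1\ge3(\ell+1)$.

We check that the points stay balanced. Consider a step that changes $u$.

- Suppose $v_\sigma>v_{\sigma'}$ before the step. If $\langle u\rangle=0$, then $\phi(u)$ changes by at most $3+1-4=0$. Otherwise the step has direction $\sigma$, and $\phi(u)$ changes by $-3+1+2=0$.
- Suppose $v_\sigma\le v_{\sigma'}$ before the step. Since $y_\sigma\ge y_{\sigma'}$, the new value of $\Delta(u)$ is at most the number of steps made since $y$, hence at most $\ell+1$. So $\phi(u)\le0$.

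The same holds for $w$. By $\mathcal G$ the path is not dense, so it contains an unmarked point other than $y$. ∎

*Proof of Proposition 2 (ii).* Suppose that $X_{z_n}=0$. The point $z_n$ is balanced and unmarked. By repeated use of Lemma 3 we reach a balanced and unmarked point $y=(u,w)$ in state $0$ with, say,
$$|w|<5\ell(y)=\tfrac12\max(K,\log_4|y|).$$
Since $y\notin Q$, we have $|u|\ge|y|/2\ge100K$. Moreover, either $|w|\le K$ or $16\cdot4^{|w|}\le16\sqrt{|y|}\le|u|$. Lemma 2 gives $X_y=1$, a contradiction. The events that we excluded have total probability at most $\rho+C\delta\le C\delta^c$. ∎

## 5. From four to nine dimensions

### 5.1 The gates

A gate that knows only its number of inputs cannot tell on which face it lies. We supply this information through five extra coordinates, the *markers*. Write the points of $\mathbb N^9$ as $(v_1,v_2,a_1,\dots,a_5,v_3,v_4)$, and put
$$\iota(v)=(v_1,v_2,1,1,2,1,1,v_3,v_4),\qquad X'_v=X_{\iota(v)} .$$
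The *level* of a point is its number of non-zero coordinates. The gates are the following.

- $f_1,\dots,f_4$ are AND, $f_5$ is NAND and $f_6$ is OR.
- $f_7$ reads the *window* $x_3x_4x_5$. It returns $1$ on $011$, $110$ and $000$, it returns $x_1\wedge x_7$ on $101$, and it returns $0$ otherwise.
- $f_8=1$ if and only if at most one of $x_1,x_2,x_7,x_8$ is $0$.
- $f_9=(x_1\vee x_2)\wedge(x_8\vee x_9)$.

The *fibre* of $v\in\mathbb N^4$ is the set of points $(v_1,v_2,a,v_3,v_4)$ with $a\le(1,1,2,1,1)$ coordinatewise. The *data edges* are those from $\iota(v-e_i)$ to $\iota(v)$. Call $v$ *quiet* if every noisy edge into the fibre of $v$, or of a parent of $v$, is a data edge.

Let $\mathcal Q$ be the event that no edge into the fibre of a point of $Q$ is noisy. It has probability at least $1-C\delta^{1/2}$. On $\mathcal Q$, the points of level $6$ in these fibres whose coordinates are all $0$ or $1$ have state $\neg X_0$.

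### 5.2 Simulation of the four-dimensional model

**Lemma 4.** *Let $y$ have level $6$, with $y_i\ge2$ and $y_j=1$. If no edge into $y$, $y-e_i$ or $y-e_j$ is noisy, then $X_y=1$.*

*Proof.* Suppose that $X_y=0$. Then $y-e_i$ and $y-e_j$ have state $0$. The point $y-e_i$ has level $6$, so its parent $y-e_i-e_j$ has state $0$. But this is also a parent of $y-e_j$, which has level $5$ and therefore has state $1$. This is a contradiction. ∎

**Lemma 5.** *Let $v$ have at least two non-zero coordinates. Suppose either that $v$ is quiet and $v\notin\{0,1\}^4$, or that $v\in Q$, $\mathcal Q$ holds and $X_0=0$. If $u=0$ or $w=0$, then $X'_v=1$. Otherwise $X'_v$ is the value of $F_v$ on the bits received through the data edges.*

*Proof.* The points of level $6$ used below lie in the fibre of $v$, have one marker equal to $0$ and have another equal to $1$. They have state $1$. This follows from Lemma 4 if some coordinate is at least $2$. If none is, then $v\in\{0,1\}^4$ and the state is $\neg X_0=1$.

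Consider a point of level $7$ in the fibre of $v$ whose third, fourth and fifth non-zero coordinates are markers, one of them being $a_3$.

- If $a_3=1$, the three window inputs come from level $6$. The window is $111$ and the state is $0$.
- If $a_3=2$, the input in direction $a_3$ comes from a point of the previous kind, and the other two come from level $6$. The window has a single $0$, at the position of $a_3$.

Let $j$ be the number of non-zero coordinates of $u$.

If $|S(v)|=2$, then $\iota(v)$ is a point of the second kind, with $a_3$ in position $3+j$. Its state is $1$ for $j=0$ and $j=2$. For $j=1$ it is the AND of the two data inputs $x_1,x_7$.

If $|S(v)|=3$ and $j=2$, the data inputs of $\iota(v)$ are $x_1,x_2,x_8$. The input $x_7$ comes from the parent with $a_5=0$, whose window is $110$, so $x_7=1$. If $j=1$, the data inputs are $x_1,x_7,x_8$. The input $x_2$ comes from the parent with $a_1=0$, whose window is $011$, so $x_2=1$. In both cases $f_8$ returns the majority of the data inputs.

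If $|S(v)|=4$, then $f_9$ is $F_v$ applied to the data inputs. ∎

**Lemma 6.** *Suppose that $\mathcal Q$ holds. If $X_0=0$, then $X'=1$ on $\Omega_1\cap Q$. If $X_0=1$, then $X'=0$ on $\Omega_0\cap Q$.*

*Proof.* Let $X_0=0$. If $v\in Q$ has one non-zero coordinate, then $X'_v=1$ by Lemma 4. Lemma 5 and induction on time then give $X'=1$ on $Q\setminus\{0\}$.

Let $X_0=1$, and consider $v=e_i+e_k$ with $i\le2<k$. The parent of $\iota(v)$ with $a_3=1$ has window $000$, hence state $1$. So $\iota(v)$ has window $111$ and state $0$. By Lemma 5, the other points of $Q$ on this face apply AND to their data inputs, so they also have state $0$.

A point with three non-zero coordinates has at least two parents in $\Omega_0$, and $f_8$ never exceeds the majority of its data inputs. A point with four non-zero coordinates has all its parents in $\Omega_0$. Induction on time concludes. ∎

### 5.3 Final estimates

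*Proof of Theorem 3.* If $X_0=0$, let $v\in\Xi$ when $v$ is not quiet or some data edge into $\iota(v)$ has $\alpha_e=1$. Let $v\in\Sigma$ when all data edges into $\iota(v)$ have $\beta_e=1$. These two sets are independent. If $X_0=1$, define $\Xi$ in the same way with $\beta_e$ in place of $\alpha_e$.

The event $v\in\Xi$ has probability at most $C\delta$. It depends only on the edges into the fibres of $v$ and of its parents. This family of fibres meets that of at most $21$ points, including $v$ itself. So every finite set $\Lambda$ contains at least $|\Lambda|/21$ points with disjoint families, and (1) holds with $\epsilon=(C\delta)^{1/21}$.

By Lemma 5, $X'$ satisfies the hypotheses of Proposition 2 (ii) if $X_0=0$, and those of Proposition 2 (i) if $X_0=1$. With Lemma 6 we obtain
$$\mathbb P\big(X'_{z_n}\ne\neg X_0\big)\le\mathbb P(\mathcal Q^c)+C\delta^c\le C\delta^c .\qquad∎$$

## Conclusion

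### Original results and contribution

The conjecture of Makur, Mossel and Polyanskiy holds in its strictly homogeneous form for all $d\ge9$. With one monotonic gate per face, it holds on $\mathbb N^d$ for all $d\ge4$ and on a three-dimensional grid of in-degree four.

The graphs of Section 2 are Toom's, and their use along paths is due to de Maere and Ponselet. The new elements are the competing boundary regions, the steering of paths, the wetting layer created by the noise, and the marker coordinates.

### Open questions

- We have not decided the conjecture on $\mathbb N^3$. Our mechanism needs boundary regions of opposite preferences that separate each other, and we do not see how to obtain them from only three faces.
- For $4\le d\le8$, we do not know whether gates that depend only on the number of inputs suffice.
- No constant has been optimized. It would be interesting to find the true noise threshold for the pyramid.
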